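\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\bprf}{\noindent{\bf Proof}.\hspace{2mm}}
\newcommand{\eprf}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\eps}{\epsilon}
\newcommand{\cala}{{\cal A}}
\newcommand{\Base}{{\sf Base}}
\newcommand{\Gap}{{\sf Gap}}
\newcommand{\Test}{{\sf Test}}
\newcommand{\Fit}{{\rm Fit}}
\newcommand{\Full}{{\rm Full}}

\begin{document}

\title{The growth rate of epsilon processes, rank by rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how long the epsilon substitution process can run on critical formulas of a given rank, in first order arithmetic and in theories of jump hierarchies. If $\rho$ is the highest rank and closed terms of that rank are nested at most $d$ deep, the exact ordinal is $\theta_\rho(d)$, in whatever order the corrections are made. Substituting least witnesses gives solutions bounded at $\theta_\rho(1)$, and no method does better.
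\end{abstract}

Hilbert's {\it epsilon substitution method\/} seeks numerical values for epsilon terms that make a given finite set of {\it critical formulas\/} true. The basic critical formula is
\begin{equation}\label{eq:eps}
F[t]\to \eps z.F\not> t\land F[\eps z.F].
\end{equation}
The {\it H-process\/} begins with all values zero. As long as some critical formula is false, it corrects one value and forgets the values of higher rank.

Ackermann \cite{ack} proved termination for first order arithmetic PA. Upper bounds by ordinal recursion are due to him and to Tait \cite{tait}, and bounds by Hardy functions to Moser \cite{moser}. Mints \cite{mints} showed that the corrections may be made in any order. Avigad \cite{avigad} and Aschieri \cite{aschieri} studied abstract versions of the process, and Arai \cite{jh} extended it to the theories $({\rm H})_\Lambda$ of jump hierarchies.

The closest earlier result is the main theorem of Arai \cite{exact}. It says that the length of the H-process, for a fixed order of corrections, is $|{\rm T}|$-recursive. Here T is PA, $({\rm H})_\Lambda$ or one of three impredicative theories, and $|{\rm T}|$ is its proof-theoretic ordinal. That bound is optimal for T as a whole. It leaves open how long the process runs at a given rank.

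We answer this question for PA and $({\rm H})_\Lambda$. Let $\varphi_\gamma$ be the Veblen functions, with $\varphi_0(\beta)=\omega^\beta$. As in \cite{exact}, $\theta_\xi$ is the $\xi$-th iterate of $\varphi_0$:
\[
\theta_\xi=\varphi_{\gamma_1}\circ\cdots\circ\varphi_{\gamma_k}
\quad\mbox{for }\xi=\omega^{\gamma_1}+\cdots+\omega^{\gamma_k}\mbox{ in Cantor normal form}.
\]
A {\it scheme\/} $Cr(x)$ is a finite list of critical formulas with a numeral parameter $x$. It has {\it type\/} $(\rho,d)$ if its ranks are at most $\rho$ and its closed expressions of rank $\rho$ are nested at most $d$ deep. We write $h_\alpha$ for the Hardy functions over an elementary {\it control function\/} $h$. Section \ref{sec:proc} has the precise definitions. Throughout, $d\geq1$ and $\rho$ is a successor ordinal, with $\rho<\omega$ for PA and $\rho<3\Lambda+\omega$ for $({\rm H})_\Lambda$.

\begin{theorem}\label{th:main}
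\begin{enumerate}
\item\label{main.up}
For each scheme of type $(\rho,d)$ there are $\alpha<\theta_\rho(d)$ and a control function $h$ such that, for all $x$, every H-process for $Cr(x)$ reaches a solution within $h_\alpha(x)$ steps and uses only values $\leq h_\alpha(x)$.
\item\label{main.low}
For each $\alpha<\theta_\rho(d)$ and each control function $h$ there is a scheme of type $(\rho,d)$ such that, for all $x$, every H-process for $Cr(x)$ takes at least $h_\alpha(x)$ steps.
\end{enumerate}
\end{theorem}

The process of \cite{exact} corrects (\ref{eq:eps}) by giving $\eps z.F$ the value of $t$. One can instead give it the least witness not exceeding this value, as in \cite{ack,mtb}. This removes the dependence on $d$, and the result is optimal among all methods.

\begin{theorem}\label{th:least}
\begin{enumerate}
\item\label{least.up}
For each scheme of rank at most $\rho$ there are $\alpha<\theta_\rho(1)$ and a control function $h$ such that, for all $x$, every least witness process for $Cr(x)$ reaches a solution within $h_\alpha(x)$ steps and uses only values $\leq h_\alpha(x)$.
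\item\label{least.low}
For each $\alpha<\theta_\rho(1)$ and each control function $h$ there is a scheme of rank at most $\rho$ such that, for all $x$, every solution of $Cr(x)$ has a value $\geq h_\alpha(x)$. For infinite $\rho$, the formula generating the jump hierarchy is chosen together with the scheme.
\end{enumerate}
\end{theorem}

For example, type $(2,1)$ gives exactly the primitive recursive growth rates, and type $(2,2)$ includes Ackermann's function. At a finite rank $r\geq2$ with $d$ unrestricted, the process of \cite{exact} has the growth rates of ${\rm I}\Sigma_r$, whereas the smallest solutions have those of ${\rm I}\Sigma_{r-1}$. See \cite{sommer} for the ordinals of these fragments, from whose known analysis Theorem \ref{th:least}.\ref{least.low} for finite $\rho$ can also be extracted. Corollary \ref{cor:unif} recovers Arai's theorem for PA and $({\rm H})_\Lambda$. We do not improve its impredicative cases.

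The upper bounds use large sets in the sense of Ketonen and Solovay \cite{ks}, much as Avigad and Sommer \cite{as} use them to approximate jump hierarchies. The lower bounds turn the well-ordering proofs of Gentzen \cite{gentzen} and of Marcone and Montalb\'an \cite{mm} into a machine that reads at most three values per step. Its states are finite terms, in the manner of Buchholz \cite{buchholz}.

\section{Arithmetic and jump hierarchies}\label{sec:proc}

In this section we fix the calculus and the scale on which lengths are measured. Ordinals are written in the standard elementary notation system for $\Gamma_0$, with $0$ coded by $0$, and $\Lambda<\Gamma_0$ is fixed.

\subsection{The H-process}

The language has a symbol for each elementary function. For PA the critical formulas are the closed instances of (\ref{eq:eps}). For $({\rm H})_\Lambda$ one fixes a quantifier free formula $\cala$, adds atoms $t\in H_a$ and $(s,t)\in H_{<a}$, and adds the critical formulas
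\begin{gather}
a\leq\Lambda\to\bigl(t\in H_a\leftrightarrow\cala(\eps z.\cala(z,a,t,H_{<a}),a,t,H_{<a})\bigr),\label{eq:H}\\
a\leq\Lambda\to\bigl((s,t)\in H_{<a}\leftrightarrow s<a\land t\in H_s\bigr).\label{eq:Hlt}
\end{gather}

Epsilon terms and $H$-atoms are called {\it main expressions}. In \cite{exact} their ranks lie below $3\Lambda+\omega$; we spell out a definition with this range. Let $\bar a$ be the ordinal coded by $a$ if $a$ is a numeral coding an ordinal $\leq\Lambda$, and let $\bar a=\Lambda$ otherwise. Put
\begin{gather*}
rk((s,t)\in H_{<a})=3\bar a,\qquad rk(t\in H_a)=3\bar a+2,\\
rk(\eps z.F)=\max\{rk(e): e\mbox{ is a main expression in $F$ with $z$ free}\}+1,
\end{gather*}
where $\max\emptyset=0$. For PA this is the usual rank. Epsilon terms always have successor rank.

A {\it cell\/} is a canonical expression: a closed main expression whose closed proper subterms are numerals, and which has no closed $H$-atom as a proper part. A {\it substitution\/} $S$ gives each cell a natural number, almost always $0$. Atoms get $0$ (false) or $1$ (true).

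Closed expressions are evaluated from the inside out. Evaluating the closed proper parts of a closed main expression $e$ yields a cell, {\it the cell of $e$ under $S$}, and $|e|_S$ is the value of that cell. Neither substitution of closed terms nor evaluation raises ranks. Hence:
\begin{quote}
$(*)$ For a cell $\eps z.F$, the truth of $F[n]$ depends only on cells of lower rank. So does the truth of the right side of (\ref{eq:H}) or (\ref{eq:Hlt}) for an $H$-cell with index $\leq\Lambda$.
\end{quote}

A {\it solution\/} of $Cr$ is a substitution making all its formulas true. An {\it H-process\/} begins with the zero substitution $S^0$. If $S^n$ is not a solution, choose {\it any\/} false formula of $Cr$.
\begin{itemize}
\item If it is (\ref{eq:eps}), let $e_n$ be the cell of $\eps z.F$ and $v_n=|t|_{S^n}$.
\item Otherwise let $e_n$ be the cell of the atom on the left of the equivalence, and $v_n=1$.
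\end{itemize}
Then $S^{n+1}$ arises from $S^n$ by giving $e_n$ the value $v_n$ and resetting all cells of rank $>rk(e_n)$ to $0$. A {\it least witness process\/} differs only in that, for (\ref{eq:eps}), $v_n$ is the least $v\leq|t|_{S^n}$ with $F[v]$ true under $S^n$.

Write $v<_Au$ if $v\neq0$ and either $u=0$ or $v<u$. The next lemma is the usual correctness property.

\begin{lemma}\label{lem:correct}
In both kinds of process $v_n<_AS^n(e_n)$. In a least witness process $S^n(e_n)=0$.
\end{lemma}
\bprf
We maintain the following invariant. If a cell $\eps z.F$ has value $u\neq0$, then $F[u]$ is true and $F[0]$ is false, and in a least witness process $u$ is the least witness. If an $H$-cell has value $1$, the right side of its axiom is true. By $(*)$, each step preserves this for the old values that it keeps.

Suppose (\ref{eq:eps}) is false, so that $F[t]$ is true. If the present value is $0$, then $F[0]$ is false. If it is $u\neq0$, then $F[u]$ is true, so $u>|t|$; this cannot happen if $u$ is the least witness. In each case the claims and the invariant hold for the new value. If (\ref{eq:H}) or (\ref{eq:Hlt}) is false, the invariant shows that its left side is false and its right side true.
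\eprf

\begin{definition}
{\rm A scheme $Cr(x)$ has {\it rank at most\/} $\rho$ if, for all $x$ and $S$, the cells of its closed main expressions have rank $\leq\rho$. Such an expression is {\it top\/} if its cell has rank $\rho$ for some $x$ and $S$. The {\it depth\/} of a top expression $e$ is the greatest length of a chain of top expressions ending in $e$, each a proper subexpression of the next. The scheme has {\it type\/} $(\rho,d)$ if it has rank at most $\rho$ and all depths are $\leq d$.}
\end{definition}

\subsection{Ordinal recursive functions}

A {\it control function\/} is an increasing elementary function $h$ with $h(x)>x$. Put $h_0(x)=x$, and for $\alpha>0$ put
\[
h_\alpha(x)=h_\beta(h(x)),\quad\mbox{where $\beta$ is the largest ordinal $<\alpha$ with code $\leq h(x)$}.
\]
This is a norm-based Hardy hierarchy, cf.\ \cite{bcw}. It is defined by a single unnested ordinal recursion.

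\begin{lemma}\label{lem:hardy}
If $\alpha>\beta_0>\cdots>\beta_k$ and each $\beta_i$ has code $\leq h^{i+1}(x)$, then $h_\alpha(x)\geq h^{k+1}(x)$.
\end{lemma}
\bprf
By induction on $i\leq k$, the computation of $h_\alpha(x)$ applies $h$ at least $i+1$ times, and its ordinal is then at least $\beta_i$.
\eprf

\section{Upper bounds}\label{sec:up}

In this section we prove Theorems \ref{th:main}.\ref{main.up} and \ref{th:least}.\ref{least.up}. We bound the values first, and the length afterwards.

\subsection{Large sets}

A {\it form\/} is a finite formal sum of expressions $\Phi_\gamma(s)$, where $\gamma$ is an ordinal and $s$ is a form. The empty sum is $0$. The {\it value\/} $|s|$ is obtained by reading $\Phi_\gamma$ as $\varphi_\gamma$ and $+$ as ordinal addition. We write $1$ for $\Phi_0(0)$, $s\cdot k$ for the $k$-fold sum, and $k$ for $1\cdot k$. The form $\Theta_\delta(s)$ is built from the $\Phi_\gamma$ just as $\theta_\delta$ is built from the $\varphi_\gamma$.

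Let $\delta_\gamma(x)$ be the largest $\delta<\omega^\gamma$ with code $\leq x$. For $x\geq2$ and $s\neq0$ define
\begin{align*}
(t+s)[x]&=t+s[x],&\Phi_0(s)[x]&=\Phi_0(s[x])\cdot x^2,\\
\Phi_\gamma(0)[x]&=0,&\Phi_\gamma(s)[x]&=\Theta_{\delta_\gamma(x)}(\Phi_\gamma(s[x])+1)\quad(\gamma>0).
\end{align*}
By induction on forms, $|s[x]|<|s|$. For the last clause, note that $\varphi_\gamma(|s|)$ is a limit ordinal fixed by every $\theta_\delta$ with $\delta<\omega^\gamma$. The map $(s,x)\mapsto s[x]$ is elementary, since the recursion follows a single path through $s$ and each stage enlarges the length by a factor elementary in $x$.

Below, $X,Y,Z,B$ are nonempty finite sets of numbers $\geq2$. Every such set is {\it $0$-large}. For $s\neq0$, $X$ is {\it $s$-large\/} if $X\setminus\{\min X\}$ is nonempty and $s[\min X]$-large.

If $X$ is $(t+s)$-large, then $X=X_1\cup X_2$, where $X_1$ is $s$-large, $X_2$ is $t$-large, and $\max X_1=\min X_2$. This follows by induction on the size of $X$. Hence an $s\cdot k$-large set splits into $k$ consecutive $s$-large {\it blocks}, each beginning with the last element of the one before.

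\subsection{Removing the lower ranks}

Fix a process of either kind. A {\it time\/} is an $n$ for which $(e_n,v_n)$ is defined. Times $m\leq n$ lie in the same {\it $\xi$-section\/} if $rk(e_i)>\xi$ whenever $m\leq i<n$. Within a $\xi$-section:
\begin{itemize}
\item the values of rank $\leq\xi$ are constant;
\item at the first time, all values of rank $>\xi$ are $0$;
\item no cell of rank $\xi+1$ is reset. So by Lemma \ref{lem:correct}, such a cell never exceeds the first value it receives.
\end{itemize}

The {\it size\/} of a cell $e$ is the maximum of its G\"odel number and the codes of the finitely many $\delta$ such that $rk(e)=\xi+\delta$ for some $\xi$. At most $x+1$ cells have size $\leq x$.

\begin{definition}
{\rm $X$ is {\it $\xi$-good at time\/} $n$ if $v_n>\max X$ and, for all $x<y$ in $X$, every cell of rank $\leq\xi$ and size $\leq x$ has value $\leq y$ under $S^n$.}
\end{definition}

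Subsets of good sets are good. Cells of rank $0$ or of limit rank have values $\leq1$, so they never violate the condition.

\begin{lemma}\label{lem:remove}
Let $X$ be $\Theta_\delta(s)$-large and $\xi$-good at $n$. Then some $s$-large $Y\subseteq X$ is $(\xi+\delta)$-good at some time $n'\leq n$ in the $\xi$-section of $n$.
\end{lemma}
\bprf
The statement for $\delta=\omega^{\gamma_1}+\cdots+\omega^{\gamma_k}$ follows by applying the statements for $\omega^{\gamma_1},\ldots,\omega^{\gamma_k}$ in turn. So let $\delta=\omega^\gamma$, and use main induction on $\gamma$ and side induction on $|s|$. Put $x=\min X$. If $s=0$, take $Y=\{x\}$ and $n'=n$.

Let $s\neq0$. We shall find an $s[x]$-large $Y'\subseteq X\setminus\{x\}$ and a time $n'\leq n$ in the $\xi$-section of $n$ such that $Y'$ is $(\xi+\omega^\gamma)$-good at $n'$ and
\begin{equation}\label{eq:goal}
S^{n'}(e)\leq\min Y'\quad\mbox{for all $e$ of rank $\leq\xi+\omega^\gamma$ and size $\leq x$}.
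\end{equation}
Then $Y=\{x\}\cup Y'$ is as required. For ranks $\leq\xi$, (\ref{eq:goal}) holds because $X$ is $\xi$-good at $n$.

\smallskip\noindent
{\bf Case 1}. $\gamma=0$. The set $X\setminus\{x\}$ splits into $x^2\geq x+2$ blocks, each $\Phi_0(s[x])$-large. For each cell of rank $\xi+1$ and size $\leq x$, mark the first value it receives in the $\xi$-section before time $n$, if there is one. At most $x+1$ numbers are marked. So for some block $B$ the interval $(\min B,\max B]$ contains no marked number.

Let $n_1\leq n$ be the first time in the section with $v_{n_1}>\max B$. Then $B$ is $\xi$-good at $n_1$, and the side induction hypothesis gives $Y'\subseteq B$ and $n'\leq n_1$. Let $e$ have rank $\xi+1$ and size $\leq x$, and suppose $S^{n'}(e)\neq0$. Its first value was assigned before $n_1$, so it is $\leq\max B$. Being marked, it is $\leq\min B$. This proves (\ref{eq:goal}).

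\smallskip\noindent
{\bf Case 2}. $\gamma>0$. Put $\eta=\delta_\gamma(x)<\omega^\gamma$. Apply the main induction hypothesis to $X\setminus\{x\}$. It gives a $(\Phi_\gamma(s[x])+1)$-large subset $Z$ that is $(\xi+\eta)$-good at some $n_1\leq n$ in the $\xi$-section of $n$.

The set $Z\setminus\{\min Z\}$ is $\Phi_\gamma(s[x])$-large. Apply the side induction hypothesis to it, with $\xi+\eta$ in place of $\xi$. Since $\eta+\omega^\gamma=\omega^\gamma$, we get $Y'$ and a time $n'\leq n_1$ in the $(\xi+\eta)$-section of $n_1$.

By the definition of size, a cell of size $\leq x$ and rank $<\xi+\omega^\gamma$ has rank $\leq\xi+\eta$. Since $x<\min Z<\min Y'$, its value is $\leq\min Y'$ at time $n_1$, and hence at time $n'$. The remaining rank $\xi+\omega^\gamma$ is a limit. So (\ref{eq:goal}) holds.
\eprf

\subsection{The top rank}

Now let the process be one for $Cr(x)$, where the scheme has type $(\rho,d)$. List its closed main expressions as $f_1,\ldots,f_N$, with subexpressions first. Choose a control function $g$ such that, for all $y\geq x$ and all substitutions:
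\begin{itemize}
\item if $f_1,\ldots,f_{j-1}$ have values $\leq y$, then the cell of $f_j$ has size $\leq g(y)$;
\item if all $f_j$ have values $\leq y$, then all closed terms of $Cr(x)$ have values $\leq g(y)$.
\end{itemize}
Put $c=2N+1$ and $K=(N+1)c$. Call a set {\it sparse\/} if its elements are $\geq\max(x,(N+1)K)$ and $g(y)\leq y'$ for all its elements $y<y'$.

In the next three lemmas, $Y$ is sparse and $(\rho-1)$-good at $n$, and $I_0$ is the set of times $\leq n$ in the $(\rho-1)$-section of $n$.

\begin{lemma}\label{lem:one}
Let $i\in I_0$, and let $y_0<\cdots<y_c$ belong to $Y$. If all values of rank $\rho$ in $S^i$ are $\leq y_0$, then $v_i\leq y_c$.
\end{lemma}
\bprf
We show by induction on $j$ that $f_j$ has value $\leq y_{2j}$. Its cell has size $\leq g(y_{2j-2})\leq y_{2j-1}$. If the cell has rank $\rho$, its value is $\leq y_0$. Otherwise its value is $\leq y_{2j}$ by goodness. Finally $v_i\leq g(y_{2N})\leq y_c$.
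\eprf

\begin{lemma}\label{lem:top}
$Y$ is not $\Phi_0(d-1)\cdot K$-large.
\end{lemma}
\bprf
We prove the following by induction on $j<d$.
\begin{quote}
Let $I\subseteq I_0$ be an interval on which the top expressions of depth $<d-j$ have constant values. Let $B\subseteq Y$ be $\Phi_0(j)\cdot K$-large, and suppose that all values of rank $\rho$ are $\leq\min B$ at the start of $I$. Then $v_i\leq\max B$ for all $i\in I$.
\end{quote}
For $j=d-1$, $I=I_0$ and $B=Y$, this contradicts $v_n>\max Y$. Note that the conclusion also bounds the values of rank $\rho$ at the next time in $I_0$ after $I$. So such bounds can be chained along consecutive intervals and consecutive blocks.

The values of rank $<\rho$ are constant on $I$. By induction on subexpressions, each top expression of depth $\leq d-j$ has the same cell throughout $I$. Call these cells {\it watched\/}; there are at most $N$ of them.

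Cut $I$ at each step that changes a watched cell from $0$ to another value. This gives at most $N+1$ intervals. Split $B$ into $N+1$ blocks, each $\Phi_0(j)\cdot c$-large. By chaining, it suffices to treat one interval $J$ and one block $B'$, assuming that the values of rank $\rho$ are $\leq y:=\min B'$ at the start of $J$.

If $j=0$, every step inside $J$ changes a watched cell, and so lowers a nonzero value. The values of rank $\rho$ therefore stay $\leq y$. Since $B'$ has at least $c+1$ elements, Lemma \ref{lem:one} applies.

If $j>0$, the watched cells change at most $Ny$ times inside $J$. Thus $J$ consists of at most $Ny+1$ intervals on which the top expressions of depth $\leq d-j$ have constant values. The first $\Phi_0(j)$-large block of $B'$, with $y$ removed, is $\Phi_0(j-1)\cdot y^2$-large. Since $y^2\geq(Ny+1)K$, it contains $Ny+1$ consecutive $\Phi_0(j-1)\cdot K$-large blocks. Apply the induction hypothesis to them in turn.
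\eprf

\begin{lemma}\label{lem:topleast}
In a least witness process, $Y$ is not $2^Nc$-large.
\end{lemma}
\bprf
Consider the bit vector recording which of $f_1,\ldots,f_N$ have nonzero values. At a step inside $I_0$ some $f_j$ changes its value. For the first such $j$ the cell of $f_j$ is unchanged, so by Lemma \ref{lem:correct} its bit goes from $0$ to $1$. The vector thus increases lexicographically, and $I_0$ has at most $2^N$ elements. If $Y$ were $2^Nc$-large, chaining Lemma \ref{lem:one} would give $v_n\leq\max Y$.
\eprf

\noindent{\bf Proof of Theorems \ref{th:main}.\ref{main.up} and \ref{th:least}.\ref{least.up}}.
Let $s=\Phi_0(d-1)\cdot K$ for the first theorem and $s=2^Nc$ for the second. Put
\[
t_0=\Theta_{\rho-1}(s),\quad x_0=\max(x,(N+1)K),\quad t_{i+1}=t_i[x_i],\quad x_{i+1}=g(x_i).
\]
Let $k$ be the first index with $t_k=0$. Then $X=\{x_0,\ldots,x_k\}$ is sparse and $t_0$-large.

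If some $v_n$ exceeded $x_k$, then $X$ would be $0$-good at $n$. Lemma \ref{lem:remove} would give an $s$-large subset that is $(\rho-1)$-good at some time. This contradicts Lemma \ref{lem:top} or \ref{lem:topleast}. So all values are $\leq x_k$, and all the cells $e_n$ have size $\leq g(x_k)$.

No substitution occurs twice in the process. Indeed, among the cells corrected between two occurrences, take one of least rank. It is not reset in between, and it descends in $<_A$. Hence the process reaches a solution within $(x_k+1)^{g(x_k)+1}$ steps.

The passage from $(t_i,x_i)$ to $(t_{i+1},x_{i+1})$ is elementary. So there is a control function $h$ such that $h^{i+1}(x)$ bounds the codes of $t_i$ and $|t_i|$ and the number $(x_i+1)^{g(x_i)+1}$, for all $x$ and $i\leq k$. By Lemma \ref{lem:hardy}, the length and all values are $\leq h_\alpha(x)$, where $\alpha=|t_0|+1$. In the first theorem $\alpha<\theta_{\rho-1}(\omega^d)=\theta_\rho(d)$. In the second, $\alpha<\theta_{\rho-1}(\omega)=\theta_\rho(1)$.
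\eprf

\begin{cor}\label{cor:unif}
Let {\rm T} be {\rm PA} or $({\rm H})_\Lambda$, so that $|{\rm T}|$ is $\varepsilon_0$ or $\theta_\Lambda(\varepsilon_0)$. Restrict the function symbols to successor, addition, multiplication and cut-off subtraction. There is a single control function $h$ such that every H-process for every $Cr$ has length at most $h_{|{\rm T}|}(\ulcorner Cr\urcorner)$.
\end{cor}
\bprf
One $g$ now serves for all $Cr$, with $x=\ulcorner Cr\urcorner$. Take $d=1$, and let $\rho-1$ be the greatest rank of a main expression in $Cr$. Then $t_0$ and $x_0$ are elementary in $x$, and $|t_0|<|{\rm T}|$. Conclude as above.
\eprf

For a primitive recursive choice of corrections, bounded search now shows that the length is $|{\rm T}|$-recursive, as in \cite{exact}.

\section{Lower bounds}\label{sec:low}

In this section we prove Theorems \ref{th:main}.\ref{main.low} and \ref{th:least}.\ref{least.low}. Fix $\alpha$ and $h$, and let $x$ be a parameter. Write $\rho=\kappa+m$, where $\kappa$ is $0$ or a limit and $1\leq m<\omega$. Then $\kappa=3\kappa\leq\Lambda$.

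Both proofs use one machine computing $h_\alpha(x)$. Its states have ordinal heights, and the heights can be made small at the price of using registers of higher rank.

\subsection{A machine}

We first define the functions that reduce heights. Let $\ell_0(\eta)=1+\beta+1$, where $\beta$ is least with $\eta<\omega^\beta$. For $\gamma>0$, let $f$ be the normal function with $f(0)=1$ and $f(1+b)=\varphi_\gamma(b)$. Put $\ell_\gamma(0)=0$ and
\[
\ell_\gamma(\eta)=4\cdot b+1+\min(i,3)\quad\mbox{if }\eta=f(b)+i<f(b+1).
\]
Call $\eta$ {\it $\gamma$-near\/} if $\eta=0$ or $i\leq2$. If $\eta$ is $\gamma$-near and $\eta'<\eta$, then $\ell_\gamma(\eta')<\ell_\gamma(\eta)$.

There are {\it registers\/} $A(\xi,\lambda)$ and $C(\xi,\lambda,\beta)$ for all ordinals $\xi,\lambda,\beta$. Both have {\it rank\/} $\xi+1$. A {\it memory\/} gives each register a natural number. A register is {\it empty\/} if its value is $0$, and {\it filled\/} otherwise. By convention $A(\xi,0)$ is always empty. An $A$-register {\it holds\/} $q$ if its value is the code of $q$ plus one.

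\begin{definition}
{\rm The {\it states\/} $q$, their {\it levels\/} $lv(q)$ and their {\it heights\/} $o(q)$ are defined as follows.
\begin{enumerate}
\item $\Base(\sigma)$, where $\sigma=((\alpha_0,x_0),\ldots,(\alpha_i,x_i))$ is an initial part of the computation of $h_\alpha(x)$, starting from $(\alpha,x)$. It has level $0$ and height $\alpha_i$.
\item $\Gap(\xi,\lambda,\beta)$, of level $\xi+1$ and height $1+\beta$.
\item $\Test(\xi,\lambda,p)$, of level $\xi+1$ and height $0$. Here $p$ is a state of level $\leq\xi$ and height $\lambda$ whose core is not a $\Test$ state.
\item $L_\gamma p$ for a state $p$, of level $lv(p)+\omega^\gamma$ and height $\ell_\gamma(o(p))$.
\end{enumerate}
The {\it core\/} of a state is what remains after removing all leading symbols $L_\gamma$.}
\end{definition}

For $\delta=\omega^{\gamma_1}+\cdots+\omega^{\gamma_k}$ put $L^\delta p=L_{\gamma_k}\cdots L_{\gamma_1}p$. This state has level $lv(p)+\delta$.

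\begin{lemma}\label{lem:height}
\begin{enumerate}
\item\label{height.1} If $\mu$ is a limit and $o(p)<\theta_\delta(\mu)$, then $o(L^\delta p)<\mu$.
\item\label{height.2} If $\gamma>0$ and $o(p)$ is not $\gamma$-near, one can find elementarily a $\delta<\omega^\gamma$ such that $o(L_\gamma L_0L^\delta p)<o(L_\gamma p)$.
\end{enumerate}
\end{lemma}
\bprf
\ref{height.1}. Since $\varphi_\gamma(\mu)$ is again a limit, it suffices to show that $\eta<\varphi_\gamma(\mu)$ implies $\ell_\gamma(\eta)<\mu$. In the definition of $\ell_0$ we have $\beta<\mu$. In that of $\ell_\gamma$ for $\gamma>0$ we have $b<\mu$, because $f(\mu)=\varphi_\gamma(\mu)$. Since $\mu$ is a limit, $1+\beta+1<\mu$ and $4\cdot b+4<\mu$.

\ref{height.2}. Let $f(b)+2<o(p)<f(b+1)$. Let $n$ be the length of the normal form of $o(p)$. Let $\gamma'$ be the largest subscript $<\gamma$ in it, or $0$ if there is none. Put $\delta=\omega^{\gamma'}\cdot n$.

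A subterm $\varphi_\zeta(\eta)$ of $o(p)$ with $\zeta\geq\gamma$ is a value of $\varphi_\gamma$ below $f(b+1)$, so it is $\leq f(b)$. Induction on the normal form now gives $o(p)<\theta_\delta(f(b)+\omega)$. By part \ref{height.1}, $o(L^\delta p)<f(b)+\omega$, and therefore $o(L_0L^\delta p)\leq f(b)+2$. Thus $o(L_\gamma L_0L^\delta p)\leq4\cdot b+3<o(L_\gamma p)$.
\eprf

A {\it step\/} from a state reads some registers. Its outcome is a state, an {\it output}, or a {\it request\/} to put a value in a register. The rules are these.

\begin{enumerate}
\item\label{r.base} $\Base(\sigma)$. If $\alpha_i=0$, output $x_i$. Otherwise extend $\sigma$ by the next pair.
\item\label{r.L0} $L_0p$. Let $\xi=lv(p)$, and let $\beta$ be least with $o(p)<\omega^\beta$. Read $A(\xi,\omega^\beta)$. If it is empty, request $p$ for it. Otherwise go to $\Gap(\xi,0,\beta)$.
\item\label{r.gap} $\Gap(\xi,\lambda,\beta)$. Read the state $p$ held by $A(\xi,\lambda+\omega^\beta)$.
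\begin{enumerate}
\item\label{r.a} If $o(p)<\lambda$, request $p$ for $A(\xi,\lambda)$.
\item\label{r.b} If $o(p)\geq\lambda$ and $\beta=0$, go to the core of $p$ if that is a $\Test$ state, and to $\Test(\xi,\lambda,p)$ otherwise.
\item\label{r.c} If $o(p)\geq\lambda$ and $\beta>0$, choose elementarily $\beta'<\beta$ and $k'\geq1$ with $o(p)<\lambda+\omega^{\beta'}k'$. Take $\beta'=\beta-1$ when $\beta$ is a successor. Read the value $k$ of $C(\xi,\lambda,\beta')$.

If $k=0$, read $A(\xi,\lambda+\omega^{\beta'}k')$. If it is empty, request $p$ for it. Otherwise request $k'$ for $C(\xi,\lambda,\beta')$.

If $k>0$, put $\lambda'=\lambda+\omega^{\beta'}(k-1)$ and read $A(\xi,\lambda')$. If it is empty, go to $\Gap(\xi,\lambda',\beta')$. Otherwise request $k-1$ for $C(\xi,\lambda,\beta')$.
\end{enumerate}
\item\label{r.test} $\Test(\xi,\lambda,p)$. Perform the step from $p$. If it yields a state $p'$, request $p'$ for $A(\xi,\lambda)$. Otherwise pass on its outcome.
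\item\label{r.L} $L_\gamma p$ with $\gamma>0$. If $o(p)$ is $\gamma$-near, perform the step from $p$; if it yields a state $p'$, go to $L_\gamma p'$, and otherwise pass on its outcome. If $o(p)$ is not $\gamma$-near, go to $L_\gamma L_0L^\delta p$, with $\delta$ from Lemma \ref{lem:height}.\ref{height.2}.
\end{enumerate}
If rule \ref{r.gap} does not find a state of level $\leq\xi$ and height $<\lambda+\omega^\beta$, let the outcome be the output $0$.

A step from $q$ reads at most three registers, all of rank $\leq lv(q)$. This is because rules \ref{r.test} and \ref{r.L} make at most one recursive call and read nothing themselves. The recursion follows a single path through the term $q$. Hence the registers read and the outcome are elementary functions of $x$, $q$ and the values read so far.

\begin{definition}
{\rm Fix a memory. A state is {\it valid\/} if its core is one of the following:
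\begin{itemize}
\item a $\Base$ state;
\item $\Gap(\xi,\lambda,\beta)$, with $A(\xi,\lambda)$ empty and $A(\xi,\lambda+\omega^\beta)$ filled;
\item $\Test(\xi,\lambda,p)$, with $A(\xi,\lambda)$ empty and $p$ valid.
\end{itemize}
A value $v>0$ is {\it correct for\/} $A(\xi,\lambda)$ if $v-1$ codes a valid state of level $\leq\xi$ and height $<\lambda$. It is {\it correct for\/} $C(\xi,\lambda,\beta)$ if $A(\xi,\lambda+\omega^\beta v)$ is filled. A request of $v$ for a register with value $u$ is {\it admissible\/} if $v$ is correct for it and $v<_Au$.}
\end{definition}

The validity of $q$ is an elementary condition on $x$, $q$ and the emptiness of at most three $A$-registers. These registers have rank $\leq lv(q)$ and are elementary in $q$.

\begin{lemma}\label{lem:step}
Suppose $q$ is valid and every nonzero value read in the step from $q$ is correct. Then the outcome is one of the following:
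\begin{itemize}
\item the output $h_\alpha(x)$;
\item an admissible request for a register of rank $\leq lv(q)$;
\item a valid state of level $\leq lv(q)$ and height $<o(q)$.
\end{itemize}
\end{lemma}
\bprf
We use induction on the term $q$. Rules \ref{r.base} and \ref{r.L0} are immediate, the latter because $A(\xi,0)$ is empty.

In rule \ref{r.gap}, $A(\xi,\lambda)$ is empty, and $p$ is a valid state of level $\leq\xi$ and height $<\lambda+\omega^\beta$. This settles \ref{r.a} and \ref{r.b}; in the latter, $o(p)=\lambda$. In \ref{r.c} with $k=0$, either request puts a correct value in an empty register.

In \ref{r.c} with $k>0$, correctness of $k$ says that $A(\xi,\lambda'+\omega^{\beta'})$ is filled. If $A(\xi,\lambda')$ is empty, the new state is valid, and it has smaller height. If it is filled, then $\lambda'\neq\lambda$. So $k-1$ is nonzero and correct, and $k-1<_Ak$.

In rule \ref{r.test}, apply the induction hypothesis to $p$. A resulting state $p'$ is valid, of level $\leq\xi$ and height $<\lambda$. So it is correct for the empty register $A(\xi,\lambda)$.

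In rule \ref{r.L} with $o(p)$ near, use the induction hypothesis and the monotonicity of $\ell_\gamma$ at near ordinals. Otherwise the core is unchanged, and so is the level, since $\delta+1+\omega^\gamma=\omega^\gamma$. The height drops by Lemma \ref{lem:height}.\ref{height.2}.
\eprf

Put $p_x=L^{\rho-1}\Base((\alpha,x))$. This state has level $\rho-1$ and is valid in every memory. Its height does not depend on $x$. By Lemma \ref{lem:height}.\ref{height.1},
\begin{equation}\label{eq:root}
\alpha<\theta_\rho(d)\ \Rightarrow\ o(p_x)<\omega^d.
\end{equation}

\subsection{Long processes}

\noindent{\bf Proof of Theorem \ref{th:main}.\ref{main.low}}.
Let $\xi=\rho-1$. By (\ref{eq:root}), fix $M\geq1$ with $o(p_x)<\omega^{d-1}M$. Add one more register $D$ of rank $\rho$. The following {\it program\/} inspects a memory and either issues one request or stops.
\begin{itemize}
\item Read $A(\xi,\omega^{d-1}k)$ for all $k\leq M$. If $A(\xi,\omega^{d-1}M)$ is empty, request $p_x$ for it.
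\item Otherwise take the least $k<M$ with $A(\xi,\omega^{d-1}(k+1))$ filled. Run the machine from the valid state $\Gap(\xi,\omega^{d-1}k,d-1)$ until the outcome is not a state. If it is a request, issue it.
\item If the outcome is an output $w>0$, read $D$. If $D$ is empty, request $w$ for it. If its value is $u>1$, request $u-1$. In all other cases stop.
\end{itemize}
The run takes at most $d+1$ steps. It passes through at most $d$ $\Gap$ states, followed by at most one $\Test$ state.

Start from the empty memory and execute the program repeatedly. After each request, carry it out and empty all registers of higher rank.

All nonzero values of $A$- and $C$-registers remain correct. Indeed, by Lemma \ref{lem:step} each request for such a register is admissible. Correctness for an $A$-register depends only on lower ranks. Correctness for a $C$-register says that an $A$-register of the same rank is filled, and this persists until both are emptied.

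It follows that every output is $h_\alpha(x)$. Once an output occurs, only $D$ changes, and it counts down from $h_\alpha(x)$ to $1$. So the program issues at least $h_\alpha(x)$ requests. Each of them asks for a value $<_A$-below the present one. It remains to realize the execution as the H-process of a scheme of type $(\rho,d)$.

\smallskip\noindent{\it Registers as cells}.
Let $\tau_0(z)$ be $(z,z)\in H_{<b}$. If $\rho$ is finite, take instead $z=z$ and $b=0$. Put
\begin{align*}
\tau_{n+1}(z)&:\equiv\ z=\eps y.(z=z\land\tau_n(y)),\\
R_{b,n}(a)&:\equiv\ \eps z.\bigl(z\neq0\land z+a=z+a\land(\tau_n(z)\to\tau_n(z))\bigr).
\end{align*}
For $b\leq\Lambda$ the cell $R_{b,n}(a)$ has rank $3b+n+1$, and the main expressions arising from $\tau_n$ have lower rank. Represent a register with code $a$ and rank $\zeta+1\leq\rho$ by $R_{b,n}(a)$, where $\zeta=3b+n$ and either $b<\kappa$ and $n\leq2$, or $b=\kappa$ and $n<m$.

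A register of rank $\rho$ is thus read by a term $R_{\kappa,m-1}(a)$. A variable register of rank $<\rho$ is read by a definition by cases from finitely many terms. These are $R_{\kappa,n}(a)$ for $n<m-1$ and, if $\kappa>0$, $R_{b,n}(a)$ for $n\leq2$, where the term $b$ is made to take only values $<\kappa$. None of them is top.

The body of $R_{b,n}(a)$ is equivalent to $z\neq0$ under every substitution. So the critical formula (\ref{eq:eps}) for $R_{b,n}(a)$ and $t$ is false exactly when $|t|<_A|R_{b,n}(a)|$.

Unfold the program, separately for each $k<M$. We obtain a fixed finite list of reads and of possible requests. The registers and the requested values are elementary functions of $x$ and earlier reads, so they are given by closed terms. For each possible request, and each term $R_{b,n}(a)$ that may represent its register, put (\ref{eq:eps}) into $Cr(x)$. Here $t$ denotes the requested value if the program issues this request for this cell, and $0$ otherwise.

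At each stage of the execution, the only false critical formula is the one for the request issued. So every H-process coincides with the execution.

\smallskip\noindent{\it Depth}.
The choice of $k$ and all case distinctions of the program go into the terms $t$, where they add nothing to the depth. Fix $k$. The $\Gap$ states of the run are $\Gap(\xi,\lambda_j,j)$ for $j=d-1,d-2,\ldots$, where
\[
\lambda_{d-1}=\omega^{d-1}k,\qquad\lambda_{j-1}=\lambda_j+\omega^{j-1}(c_j-1),
\]
$c_j$ is the value of $C(\xi,\lambda_j,j-1)$, and subtraction is cut off at $0$. By downward induction on $j$, the terms for $A(\xi,\lambda_j)$, $A(\xi,\lambda_j+\omega^j)$ and, if $j>0$, $C(\xi,\lambda_j,j-1)$ have depth $\leq d-j$.

For $j>0$, the register $A(\xi,\lambda_j+\omega^{j-1}k')$ depends only on $x$, $\lambda_j$ and the value of $A(\xi,\lambda_j+\omega^j)$. So its term has depth $\leq d-j+1\leq d$. The final $\Test$ step reads only registers of rank $<\rho$, and any request it makes is for $A(\xi,\lambda_0)$ or for a register of rank $<\rho$. The terms for $D$ and for the $A(\xi,\omega^{d-1}k)$ have depth $1$. Thus the scheme has type $(\rho,d)$.
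\eprf

\subsection{Large solutions}

The scheme just built has a small solution: give every register the value $1$. To force large solutions we let the bodies of the epsilon terms express correctness.

\medskip\noindent{\bf Proof of Theorem \ref{th:least}.\ref{least.low}}.
By (\ref{eq:root}) with $d=1$, the height of $p_x$ is a finite number $l$. The run from $p_x$ involves only registers of rank $\xi+1<\rho$.

For these $\xi$ we define formulas $\Fit_\xi(z,\lambda)$ and $\Full_\xi(\lambda)$. The first says that $z$ is a valid state of level $\leq\xi$ and height $<\lambda$. Validity refers to at most three registers $A(\zeta,\mu)$ with $\zeta<\xi$. In $\Fit_\xi$ we express that such a register is filled by
\[
\mu\neq0\land(\zeta,\langle x,\mu\rangle)\in H_{<\min(\xi,\kappa)}\quad\mbox{if }\zeta<\kappa,
\qquad\Full_\zeta(\mu)\quad\mbox{if }\zeta\geq\kappa.
\]
The second alternative comprises finitely many cases.

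For $\xi<\kappa$, the formulas $\Fit_\xi(z,\lambda)$ are the instances $\cala(z,\xi,\langle x,\lambda\rangle,H_{<\xi})$ of one quantifier free formula $\cala$. Let this $\cala$ generate the hierarchy, and put
\begin{align*}
\Full_\xi(\lambda)&:\equiv\ \lambda\neq0\land\langle x,\lambda\rangle\in H_\xi&&(\xi<\kappa),\\
\Full_\xi(\lambda)&:\equiv\ \Fit_\xi(\eps z.\Fit_\xi(z,\lambda),\lambda)&&(\xi\geq\kappa),\\
G_\xi(k,\lambda,\beta)&:\equiv\ k\neq0\land\Full_\xi(\lambda+\omega^\beta k).
\end{align*}
For $\xi<\kappa$, the cells of $\eps z.\Fit_\xi$ and $\eps k.G_\xi$ have rank $\leq3\xi+3<\kappa$. For $\xi=\kappa+i$, induction on $i$ shows that their ranks are at most $\xi+1$ and $\xi+2$, and $\xi+2\leq\rho$.

Every substitution $S$ determines a memory. The register $A(\xi,\lambda)$ holds the value of $\eps z.\Fit_\xi(z,\lambda)$ if $\Full_\xi(\lambda)$ is true, and is empty otherwise. The register $C(\xi,\lambda,\beta)$ has the value of $\eps k.G_\xi(k,\lambda,\beta)$ if this value satisfies $G_\xi$, and is empty otherwise. Each of the following facts holds under $S$ as soon as a bounded number of critical formulas are true.
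\begin{enumerate}
\item For given $z$, $\Fit_\xi(z,\lambda)$ is true iff $z+1$ is correct for $A(\xi,\lambda)$. This needs at most three instances of (\ref{eq:Hlt}).
\item The value of a given register, if nonzero, is correct. For $C$-registers this holds by definition. For $A$-registers it follows from the first fact, together with one instance of (\ref{eq:H}) when $\xi<\kappa$.
\item A given request is not admissible. Suppose the requested value is correct. Then (\ref{eq:eps}) for $\Fit_\xi$ or $G_\xi$ shows that the register is already filled, with a value no larger. For $A$-registers we also use the first fact, and (\ref{eq:H}) when $\xi<\kappa$.
\end{enumerate}

The value of a register can be expressed by a closed term. For this, turn a closed formula $P$ into a number by the term $\eps u.((P\land u=1)\lor(\neg P\land u=0))$. It has rank $1$, and the instances $t=0,1$ of (\ref{eq:eps}) force its intended value. Hence there are closed terms for the states, reads and outcomes of the first $l+1$ steps from $p_x$. A variable $\xi$ is treated by finitely many cases as before, and variable indices of $H$ are made to take only values $<\kappa$.

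Let $Cr(x)$ consist of the critical formulas just named, for all these reads and outcomes, together with (\ref{eq:eps}) for $\eps z.(z=t)$ and $t$, where $t$ is the term for the output. This is a scheme of rank at most $\rho$.

Let $S$ be a solution. By the second and third facts and Lemma \ref{lem:step}, each step of the run from $p_x$ yields a valid state of smaller height or the output $h_\alpha(x)$. So the output occurs within $l+1$ steps, and $S$ gives the cell of $\eps z.(z=t)$ the value $h_\alpha(x)$.
\eprf

\section{Impredicative cases}

Section \ref{sec:up} uses two features of the process. A new value is bounded in terms of the present values of the closed terms, and a cell can only descend until a correction of lower rank resets it.

The processes for inductive definitions do not fit this pattern directly. Those treated in \cite{exact} assign ordinal diagrams as values, and Towsner's process for $ID_1$ \cite{towsner} restores parts of earlier substitutions. For the three theories $\Phi$-FIX of \cite{exact}, Arai's bound remains the best we know, and we leave the exact ordinals at each rank open.

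\end{document}
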